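\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\hd}{h_{d,\gamma}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}
\frenchspacing

\title{Sandpile Covers of the Harmonic Model: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt and Verbitskiy constructed equivariant maps from the critical sandpile model on $\Zd$ onto the harmonic model, and showed that the two systems have equal entropy and that every measure of maximal entropy is carried to Haar measure. We give a short proof of this theorem. A recurrent configuration in a cube can be recovered from its image and boundedly many symbols per boundary site, so the maps preserve the entropy of \emph{every} invariant measure. In the dissipative case, one further inequality shows that the measure of maximal entropy is unique and Bernoulli.
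\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Fix integers $d\ge2$ and $\gamma\ge2d$, and put
\begin{equation}\label{eq:h}
\hd=\int_{[0,1]^d}\log F(\bt)\,d\bt,\qquad\text{where}\quad F(\bt)=\gamma-2\sum_{i=1}^d\cos(2\pi t_i).
\end{equation}
This number is the entropy of two $\Zd$-actions, one combinatorial and one algebraic.

\subsection{Two models}

The \textit{\textbf{abelian sandpile model}} goes back to Bak, Tang and Wiesenfeld \cite{BTW} and to Dhar \cite{Dhar}. Its recurrent configurations form a subshift $\Rec\subset\{0,\dots,\gamma-1\}^{\Zd}$, called \emph{critical} if $\gamma=2d$ and \emph{dissipative} if $\gamma>2d$. The \textit{\textbf{harmonic model}} is the compact group $X\subset\T^{\Zd}$ of solutions modulo $1$ of the corresponding discrete Laplace equation. Its entropy was computed by Lind, Schmidt and Ward \cite{LSW}.

Schmidt and Verbitskiy \cite{SV} connected these models by a family of continuous equivariant maps $\xi_g\colon\Rec\to X$, given by convolution with summable multiples $g^*\cdot w$ of the Green's function $w$. Their main result \cite[Theorems 5.1 and 5.9]{SV} is that each $\xi_g$ is onto, that both models have topological entropy $\hd$, and that $\xi_g$ takes every measure of maximal entropy to Haar measure.

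Their proof of surjectivity uses Yuzvinskii's addition formula and two toppling procedures. The boundary errors of these procedures are controlled by a rate of decay of $g^*\cdot w$, which comes from asymptotic expansions of $w$. Measures of maximal entropy need a separate argument by local modifications, and the dissipative results rest on the work of Maes, Redig and Saada \cite{MRS}. Strasser \cite{Strasser} extended the dissipative results by the same methods. Symbolic covers of more general algebraic actions were built from summable homoclinic points in \cite{LSV1}.

Our proof needs none of these tools. We split $g^*\cdot w\cdot v$ into its integer and fractional parts and apply the Laplacian. After truncation to a cube this gives an identity between Laurent polynomials, which determines $v$ in the cube from $\xi_g(v)$ and some boundary data (Lemma \ref{l:decode}). Hence $\xi_g$ loses no entropy, whatever the invariant measure, and all three assertions follow together.

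Several ingredients are borrowed from \cite{SV}: the maps themselves, Lemma \ref{l:max}, and the use of unique factorization to distinguish configurations which differ at finitely many sites \cite[Lemma 5.2]{SV}. That surjectivity can be deduced from entropy is pointed out in \cite[Remark 5.8]{SV}. What Lemma \ref{l:decode} adds is that it compares \emph{arbitrary} configurations, and therefore applies to measures.

\subsection{Outline of the paper}

Sections \ref{s:green}--\ref{s:sand} introduce the two models and prove the known facts about them which we need. The main theorem is proved in Section \ref{s:critical}, and the dissipative case is completed in Section \ref{s:diss}. A reader who accepts the two classical entropy results, Theorem \ref{t:LSW} and formula \eqref{eq:Dhar}, needs only the definitions and Lemmas \ref{l:prime}, \ref{l:max}, \ref{l:cube}\,(1) and \ref{l:decode} for the proof of Theorem \ref{t:main}. No result of \cite{SV} is assumed. Apart from textbook analysis and entropy theory, including the variational principle, we quote only the Bernoulli property of Haar measure, and only in Section \ref{s:diss}.

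\section{The Laplacian and the multipliers of its Green's function}\label{s:green}

Let $R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. A function $v$ on $\Zd$ is written as the formal series $\sum_\n v_\n u^\n$, so that products are convolutions and $R_d$ consists of the finitely supported integer-valued functions. We put $v^*_\n=v_{-\n}$, read inequalities coordinatewise, and write $\m\sim\n$ for nearest neighbours. The Laplacian is $f=\gamma-\sum_{i=1}^d(u_i+u_i^{-1})=f^*$. It acts by
\begin{equation}\label{eq:lap}
(f\cdot v)_\n=(\gamma-2d)v_\n+\sum_{\m\sim\n}(v_\n-v_\m).
\end{equation}
Let $Q_L=\{-L,\dots,L\}^d$. Functions $k$ on $Q_L$ are extended by zero unless we say otherwise, and the matrix $\Delta_L$ is defined by $\Delta_Lk=(f\cdot k)|_{Q_L}$.

\begin{lemm}\label{l:prime}
The polynomial $f$ is prime in $R_d$.
\end{lemm}

\begin{proof}
Since $R_d$ is factorial, it suffices to prove irreducibility. Write $-u_1f=u_1^2-au_1+1$, where $a$ does not involve $u_1$. A proper factorization can be normalized to $(u_1-b)(u_1-b^{-1})$, where $\pm b$ is a monomial in $u_2,\dots,u_d$. Then $a=b+b^{-1}$, which is impossible because $a$ has $2d-1\ge3$ nonzero coefficients.
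\end{proof}

\begin{lemm}\label{l:det}
The matrix $\Delta_L$ has an inverse with nonnegative entries, and $|Q_L|^{-1}\log\det\Delta_L\to\hd$ as $L\to\infty$.
\end{lemm}

\begin{proof}
Put $N=2L+2$. For $\mathbf j\in\{1,\dots,N-1\}^d$, the function $\prod_i\sin(\pi j_i(n_i+L+1)/N)$ is an eigenvector with eigenvalue $F(\mathbf j/2N)$, and these functions form a basis. Thus the nonnegative matrix $A=\gamma-\Delta_L$ has spectral radius less than $\gamma$, and $\Delta_L^{-1}=\sum_{j\ge0}\gamma^{-j-1}A^j$. The function $\log F(\bt/2)$ is integrable on $[0,1]^d$ and increasing in each variable. So $N^{-d}\log\det\Delta_L$ lies between its integrals over $[0,1-\frac1N]^d$ and $[\frac1N,1]^d$, both of which tend to $\hd$.
\end{proof}

\begin{defi}
The \emph{Green's function} is
$$
w_\n=\int_{\T^d}\frac{e^{-2\pi i\langle\n,\bt\rangle}-\kappa}{F(\bt)}\,d\bt,\qquad\n\in\Zd,
$$
where $\T=\mathbb R/\Z$, $\kappa=1$ if $(d,\gamma)=(2,4)$, and $\kappa=0$ otherwise. It satisfies $f\cdot w=1$ and $w^*=w$. We set
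$$
I=\{g\in R_d:g\cdot w\in\ell^1(\Zd)\},\qquad\tilde I=I\smallsetminus(f).
$$
\end{defi}

If $\gamma>2d$, then $w=\sum_{j\ge0}\gamma^{-j-1}(\gamma-f)^j$ is summable and $I=R_d$. The critical case is described by the next result, which is \cite[Theorem 2.4]{SV}. It serves only to show which maps $\xi_g$ exist, and no later proof uses it. As in \cite{LSV2}, we obtain summability from the smoothness of a Fourier transform.

\begin{prop}\label{p:ideal}
Let $\gamma=2d$, and let $J$ be the ideal generated by $u_1-1,\dots,u_d-1$. Then $I=(f)+J^3$. In particular, $(u_1-1)^3\in\tilde I$.
\end{prop}

\begin{proof}
For $g\in R_d$ put $G(\bt)=g(e^{2\pi it_1},\dots,e^{2\pi it_d})$. Clearly $(f)\subset I$. If $g\in J^3$, then $z=g\cdot w$ is the sequence of Fourier coefficients of $G/F$. Near $\bz$, the only zero of $F$, we have $G=O(|\bt|^3)$ and $F\asymp|\bt|^2$, so that $\partial_i^d(G/F)=O(|\bt|^{1-d})$. This derivative therefore lies in $L^p$ for $1<p<d/(d-1)$. Integrate by parts along the coordinate circles which miss $\bz$. The Hausdorff--Young inequality gives $(n_i^dz_\n)_\n\in\ell^{p'}$ for every $i$, where $p'$ is the conjugate exponent. Since $(|\n|^{-d})_{\n\ne\bz}\in\ell^p$, H\"older's inequality gives $z\in\ell^1$.

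Conversely, if $g\in I$, then $g=f\cdot z$ with $z\in\ell^1$. Thus $G$ is $F$ times a continuous function, and $G(\bt)=c|\bt|^2+o(|\bt|^2)$ for some $c$. Modulo $J^3$, $g$ is an integer polynomial of degree at most $2$ in the $u_i-1$. Comparing Taylor expansions, we see that this polynomial is an integer multiple of $\sum_i(u_i-1)^2$, which is congruent to $-f$.

Finally, $(u_1-1)^3\notin(f)$ because every nonzero multiple of $f$ involves $u_2$.
\end{proof}

\section{The harmonic model}\label{s:harmonic}

The \emph{harmonic model} is the group $X=\{x\in\T^{\Zd}:f\cdot x=0\}$ with the shift action $(\alpha^\m x)_\n=x_{\n+\m}$. Its normalized Haar measure is denoted by $\lambda$. All measures below are Borel probability measures.

\subsection{Codes and covering maps}

For $x\in X$ let $y(x)\in[0,1)^{\Zd}$ be the lift of $x$, and put
\begin{equation}\label{eq:s}
s(x)=f\cdot y(x)\in\{-2d+1,\dots,\gamma-1\}^{\Zd}.
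\end{equation}
The map $s$ is Borel and commutes with the shifts. This is a standard coding of $X$; see \cite{ES}, \cite[Lemma 3.5]{SV} and, for a study of its entropy, \cite{LiS}.

In the other direction, following \cite{SV}, we define for $g\in\tilde I$
\begin{equation}\label{eq:xi}
\xi_g(v)=(g^*\cdot w)\cdot v\pmod 1,\qquad v\in\ell^\infty(\Zd,\Z).
\end{equation}
Since $g^*\cdot w=(g\cdot w)^*$ is summable, $\xi_g$ is a shift-equivariant homomorphism which is continuous on bounded sets in the product topology. Its values lie in $X$, because $f\cdot(g^*\cdot w)\cdot v=g^*\cdot v$ is integer-valued.

\subsection{Maximal entropy}

\begin{theo}[\cite{LSW}]\label{t:LSW}
Every invariant measure $\nu$ on $X$ satisfies $h_\nu(\alpha)\le\hd$, and equality implies $\nu=\lambda$.
\end{theo}

This is a special case of general results on algebraic actions \cite[Theorems 18.1, 20.8 and 20.15]{DSAO}, which are also used in \cite{SV}. We include a direct proof to show that no difficulty is concealed in it. It combines Bowen's volume argument \cite{Bowen} with Riesz products, used as in the familiar proofs of Rudin's inequality and Chang's lemma (cf. \cite{Rudin,Chang}).

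We need the variational principle \cite{Mis}. Fix a translation-invariant metric $\varrho$ on $X$, and put $\varrho_L(x,x')=\max_{\n\in Q_L}\varrho(\alpha^\n x,\alpha^\n x')$. For continuous $\varphi\colon X\to\mathbb R$, the principle states that
\begin{equation}\label{eq:VP}
\sup_\nu\Bigl(h_\nu(\alpha)+\int\varphi\,d\nu\Bigr)=\lim_{\varepsilon\to0}\limsup_{L\to\infty}\frac1{|Q_L|}\log\sup_Y\sum_{x\in Y}\prod_{\n\in Q_L}e^{\varphi(\alpha^\n x)},
\end{equation}
where $\nu$ runs over the invariant measures and $Y$ over the sets which are $2\varepsilon$-separated for $\varrho_L$.

\begin{proof}[Proof of Theorem \ref{t:LSW}]
Let $\chi$ be a nontrivial character of $X$. Since $\lambda$ is the only measure for which all such characters have integral zero, it suffices to show that
\begin{equation}\label{eq:quant}
h_\nu(\alpha)+\frac14\Bigl|\int\chi\,d\nu\Bigr|^2\le\hd.
\end{equation}

\emph{Volume of balls.} Let $B_L=\{x:\varrho_L(x,0)<\varepsilon\}$. Choose $K$ and $M$ such that $\varrho(x,0)<\varepsilon$ whenever $x_\n$ is within $1/M$ of $0$ for all $\n\in Q_K$. Put $Q=Q_{L+K}$ and $\partial Q=Q_{L+K+1}\smallsetminus Q$. Label each $x\in X$ by the class of $s(x)|_Q$ modulo $\Delta_{L+K}\Z^Q$ and by the integers $\lfloor My(x)_\n\rfloor$, $\n\in\partial Q$. If $x$ and $x'$ have the same label, then for some $k\in\Z^Q$ the function $\phi=y(x)-y(x')-k$ satisfies $f\cdot\phi=0$ on $Q$ and $|\phi|<1/M$ on $\partial Q$. By the maximum principle $|\phi|<1/M$ on $Q$, so $x-x'\in B_L$. Counting labels and using Lemma \ref{l:det}, we obtain
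$$
\lambda(B_L)^{-1}\le M^{|\partial Q|}\det\Delta_{L+K}=e^{(\hd+o(1))|Q_L|}.
$$

\emph{A Riesz product.} By duality, the characters of $X$ are the functions $\chi_p(x)=\exp(2\pi i\sum_\n p_\n x_\n)$ with $p\in R_d$, and $\chi_p$ is trivial exactly when $p\in(f)$. Let $\chi=\chi_p$, and put
$$
c=\frac12\int\overline\chi\,d\nu,\qquad\varphi=\log\bigl(1+\operatorname{Re}(c\chi)\bigr),\qquad\Pi_L=\prod_{\n\in Q_L}e^{\varphi\circ\alpha^\n}.
$$
On expanding, $\Pi_L-1$ is a linear combination of characters $\chi_{qp}$, where $q\ne0$ has coefficients in $\{0,\pm1\}$. No such $q$ equals $f\cdot b$ with $b\in R_d$. Indeed, after a change of sign we may assume $\max b>0$, and then \eqref{eq:lap} gives $(f\cdot b)_\n\ge d\ge2$ at the lexicographically last site where $b$ is maximal. By Lemma \ref{l:prime} all these $\chi_{qp}$ are nontrivial, so $\int\Pi_L\,d\lambda=1$.

\emph{Conclusion.} If $Y$ is $2\varepsilon$-separated, the sets $x+B_L$, $x\in Y$, are disjoint. On $x+B_L$ we have $\Pi_L\ge e^{-\delta(\varepsilon)|Q_L|}\Pi_L(x)$, where $\delta$ is the modulus of continuity of $\varphi$. Integration gives $\sum_{x\in Y}\Pi_L(x)\le e^{\delta(\varepsilon)|Q_L|}\lambda(B_L)^{-1}$, so $h_\nu(\alpha)+\int\varphi\,d\nu\le\hd$ by \eqref{eq:VP}. Since $\log(1+t)\ge t-t^2$ for $|t|\le\frac12$, we have $\int\varphi\,d\nu\ge2|c|^2-|c|^2=|c|^2$. This proves \eqref{eq:quant}.
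\end{proof}

\section{The sandpile model}\label{s:sand}

For $E\subset\Zd$ let $N_E(\n)$ be the number of neighbours of $\n$ in $E$. A nonempty finite set $E$ is \emph{forbidden} for an integer configuration $v$ if $v_\n<N_E(\n)$ for all $\n\in E$. For $Q\subset\Zd$, the set $\Rec_Q$ of \emph{recurrent configurations} consists of those $v\in\{0,\dots,\gamma-1\}^Q$ for which no subset of $Q$ is forbidden. The \emph{sandpile model} is the subshift $\Rec=\Rec_{\Zd}$, with shift action $\sigma$.

The first lemma is a maximum principle (cf. \cite[Proposition 4.1]{SV}).

\begin{lemm}\label{l:max}
Let $v\in\Rec$, and suppose that $k\in\ell^\infty(\Zd,\Z)$ has a positive maximum and that the set $E$ where it is attained is finite. Then $(v+f\cdot k)_\n\ge\gamma$ for some $\n\in E$.
\end{lemm}

\begin{proof}
For $\n\in E$, \eqref{eq:lap} gives $(f\cdot k)_\n\ge(\gamma-2d)+(2d-N_E(\n))=\gamma-N_E(\n)$. As $E$ is not forbidden, $v_\n\ge N_E(\n)$ for some $\n\in E$.
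\end{proof}

The count in the second lemma is due to Dhar and Majumdar \cite{Dhar,MD}. The extremal choice in its proof is a form of the least action principle (cf. \cite{FLP}).

\begin{lemm}\label{l:cube}
\textup{(1)} If $v\in\Rec_{Q_L}$, then its extension $\bar v$ by the constant $\gamma-1$ lies in $\Rec$.

\textup{(2)} $|\Rec_{Q_L}|=\det\Delta_L$.
\end{lemm}

\begin{proof}
(1) If a finite set $E$ is not contained in $Q_L$, take $\n\in E$ of largest maximum norm. Then $\n\notin Q_L$ and $N_E(\n)\le2d-1\le\bar v_\n$, so $E$ is not forbidden.

(2) We show that each coset of $\Delta_L\Z^{Q_L}$ in $\Z^{Q_L}$ contains exactly one recurrent configuration. If $v$ and $v+\Delta_Lk$ are both recurrent, Lemma \ref{l:max} applied to $\bar v$ gives $k\le0$, and by symmetry $k=0$.

Now let $v\in\Z^{Q_L}$, and consider those $k\in\Z^{Q_L}$ for which $v+\Delta_Lk\le\gamma-1$. They exist because $\Delta_L\Z^{Q_L}$ has finite index, and they are bounded above because $\Delta_L^{-1}$ has nonnegative entries. Choose one with $\sum_\n k_\n$ maximal. The vector $\Delta_L1_E$ equals $\gamma-N_E$ on $E$ and is nonpositive elsewhere. So if $E\subset Q_L$ were forbidden for $v+\Delta_Lk$, we could replace $k$ by $k+1_E$. Hence no set is forbidden. Taking singletons shows that $v+\Delta_Lk\ge0$, so this configuration is recurrent.
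\end{proof}

By (1), the restriction of $\Rec$ to $Q_L$ is all of $\Rec_{Q_L}$. Hence (2) and Lemma \ref{l:det} give Dhar's formula
\begin{equation}\label{eq:Dhar}
\htop(\sigma)=\lim_{L\to\infty}|Q_L|^{-1}\log|\Rec_{Q_L}|=\hd.
\end{equation}

\section{The critical case}\label{s:critical}

The case of interest in this section is $\gamma=2d$, but the statements and proofs hold for every $\gamma\ge2d$. For a measure $\mu$ on a shift space with finite alphabet, $H_\mu(Q)$ denotes the Shannon entropy of the coordinates in $Q$.

\subsection{Entropy and surjectivity of the maps $\xi_g$}

\begin{theo}\label{t:main}
Let $g\in\tilde I$.
\begin{enumerate}
\item Every invariant measure $\mu$ on $\Rec$ satisfies $h_{(\xi_g)_*\mu}(\alpha)=h_\mu(\sigma)$.
\item If $\mu$ has maximal entropy, then $(\xi_g)_*\mu=\lambda$.
\item $\xi_g(\Rec)=X$, and $\htop(\sigma)=\htop(\alpha)=h_\lambda(\alpha)=\hd$.
\end{enumerate}
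\end{theo}

For $v\in\Rec$ let $k(v)$ be the coordinatewise integer part of $(g^*\cdot w)\cdot v$. Its coordinates are bounded in absolute value by $\gamma\|g\cdot w\|_1+1$. The fractional part is $y(\xi_g(v))$, so multiplication by $f$ gives
\begin{equation}\label{eq:key}
g^*\cdot v=f\cdot k(v)+s(\xi_g(v)).
\end{equation}
Choose $r\ge1$ such that $g$ is supported in $Q_r$, and put $D_L=Q_{L+2r}\smallsetminus Q_L$.

\begin{lemm}\label{l:decode}
For $v\in\Rec$, the restriction of $v$ to $Q_L$ is determined by the restriction of $s(\xi_g(v))$ to $Q_{L+r}$ and the restrictions of $v$ and $k(v)$ to $D_L$.
\end{lemm}

\begin{proof}
Suppose that these data agree for $v,v'\in\Rec$. Let $p,q\in R_d$ equal $v-v'$ and $k(v)-k(v')$, respectively, on $Q_L$, and vanish elsewhere. By the agreement on $D_L$, they equal these differences on all of $Q_{L+2r}$. Hence \eqref{eq:key} gives $g^*\cdot p=f\cdot q$ on $Q_{L+r}$. Both sides vanish outside $Q_{L+r}$, so
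$$
g^*\cdot p=f\cdot q\quad\text{in }R_d.
$$
Since $f=f^*$ is prime and does not divide $g^*$, we have $p=f\cdot b$ with $b\in R_d$.

Extend $v|_{Q_L}$ and $v'|_{Q_L}$ by $\gamma-1$ to points $\bar v,\bar v'\in\Rec$, as in Lemma \ref{l:cube}\,(1). Then $\bar v=\bar v'+f\cdot b$. Lemma \ref{l:max} gives $b\le0$, and by symmetry $b\ge0$. Thus $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\nu=(\xi_g)_*\mu$. The pair $(v_\n,k(v)_\n)$ takes at most $C$ values, where $C$ depends only on $g$, $d$ and $\gamma$. By Lemma \ref{l:decode},
$$
H_\mu(Q_L)\le H_{s_*\nu}(Q_{L+r})+|D_L|\log C.
$$
Divide by $|Q_L|$ and let $L\to\infty$. The result is that the entropy of $\mu$ is at most that of $s_*\nu$. But $s_*\nu$ is a factor of $\nu$, which is a factor of $\mu$, so all three entropies are equal. This is (1).

If $\mu$ has maximal entropy, then $h_\nu(\alpha)=\hd$ by (1) and \eqref{eq:Dhar}, and Theorem \ref{t:LSW} gives $\nu=\lambda$. This is (2).

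Such a measure $\mu$ exists, as it does on every subshift. Hence the compact set $\xi_g(\Rec)$ has full Haar measure and equals $X$. Moreover $h_\lambda(\alpha)=\hd$, and $\htop(\alpha)=\hd$ by Theorem \ref{t:LSW} and the variational principle.
\end{proof}

\subsection{Limits of uniform measures}

The remaining assertion of \cite[Theorem 5.9]{SV} is that a particular construction produces measures of maximal entropy. Fix $\omega\in\Rec$. Let $S_L$ be the set of $v\in\Rec$ which agree with $\omega$ outside $Q_L$, let $\nu_L$ be the uniform measure on $S_L$, and put $\mu_L=|Q_L|^{-1}\sum_{\n\in Q_L}\sigma^\n_*\nu_L$.

\begin{theo}\label{t:limits}
Every weak limit point $\mu$ of $(\mu_L)$ is an invariant measure of maximal entropy with full support in $\Rec$. In particular, $(\xi_g)_*\mu=\lambda$ for all $g\in\tilde I$.
\end{theo}

\begin{lemm}\label{l:glue}
Let $v\in\Rec$ and $a\in\Rec_{Q_{L-1}}$. The configuration which equals $a$ on $Q_{L-1}$, $\gamma-1$ on $T=Q_L\smallsetminus Q_{L-1}$, and $v$ elsewhere lies in $\Rec$.
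\end{lemm}

\begin{proof}
Suppose that $E$ is forbidden for this configuration. If $E$ misses $T$, then $E\cap Q_{L-1}$ and $E\smallsetminus Q_L$ are not adjacent, so one of them is forbidden for $a$ or $v$. If $E$ meets $T$, then $\gamma=2d$ and each site of $E\cap T$ has all its neighbours in $E$. Since $T$ is connected, $E$ contains $T$ and all its neighbours, and then $E\cup Q_L$ is forbidden for $v$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limits}]
Invariance is clear. Lemma \ref{l:glue} and \eqref{eq:Dhar} give $\log|S_L|\ge\log|\Rec_{Q_{L-1}}|=(\hd+o(1))|Q_L|$. We now follow Misiurewicz \cite{Mis}. Fix $M$. As $\n$ runs through the points of $Q_L$ in any one of the $|Q_M|$ residue classes modulo $2M+1$, the cubes $\n+Q_M$ cover $Q_{L-M}$. By concavity and subadditivity of entropy,
$$
H_{\mu_L}(Q_M)\ge\frac1{|Q_L|}\sum_{\n\in Q_L}H_{\nu_L}(\n+Q_M)\ge\frac{|Q_M|}{|Q_L|}\bigl(\log|S_L|-|Q_L\smallsetminus Q_{L-M}|\log\gamma\bigr).
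$$
Hence $H_\mu(Q_M)\ge|Q_M|\,\hd$ for every $M$, and $\mu$ has maximal entropy.

Let $U$ be the cylinder defined by some $a\in\Rec_{Q_M}$. If $\n+Q_{M+1}\subset Q_L$, then applying Lemma \ref{l:glue} in this smaller cube maps $S_L$ into $S_L\cap\sigma^{-\n}U$, at most $\gamma^{|Q_{M+1}|}$-to-one. Therefore $\mu(U)\ge\gamma^{-|Q_{M+1}|}>0$.
\end{proof}

\section{The dissipative case}\label{s:diss}

Now let $\gamma>2d$. Then $1\in\tilde I$, and we write $\xi=\xi_1$. Since $w\in\ell^1$ is the inverse of $f$, we have $\xi(v)=\xi(v')$ if and only if $v-v'\in f\cdot\ell^\infty(\Zd,\Z)$. By Theorem \ref{t:main}, $\xi$ therefore identifies the quotient of $\Rec$ by this relation with the group $X$. The rest of \cite[Theorem 6.6]{SV} is contained in the following statement.

\begin{theo}\label{t:diss}
The model $\Rec$ has a unique measure of maximal entropy $\mu$. The set $\mathcal C$ of those $v\in\Rec$ which share their image under $\xi$ with no other point of $\Rec$ is a dense $G_\delta$ with $\mu(\mathcal C)=1$. The map $\xi$ is an isomorphism from $(\Rec,\mu,\sigma)$ to $(X,\lambda,\alpha)$, and these systems are Bernoulli.
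\end{theo}

In place of the results of \cite{MRS} we use a comparison inequality, which we then integrate. This is modelled on Dhar's computation of the mean number of topplings from the invariance of the uniform measure \cite{Dhar}.

\begin{lemm}\label{l:compare}
Let $a_L$ equal $0$ on $Q_L$ and $\gamma$ elsewhere. If $v,v'\in\Rec$ and $\xi(v')=\xi(v)+\xi(a_L)$, then $w\cdot v'\le w\cdot v+w\cdot a_L$.
\end{lemm}

\begin{proof}
The function $k=w\cdot(v'-v-a_L)$ is bounded and integer-valued, and $f\cdot k=v'-v-a_L$ is negative outside $Q_L$. Suppose that $\max k>0$. By \eqref{eq:lap}, $f\cdot k$ is positive wherever $k$ is maximal, so all such sites lie in $Q_L$. There $v+f\cdot k=v'\le\gamma-1$, contrary to Lemma \ref{l:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diss}]
For $x\in X$ let $\phi^+(x)$ and $\phi^-(x)$ be the maximum and minimum of $(w\cdot v)_\bz$ over the nonempty compact set $\{v\in\Rec:\xi(v)=x\}$. These functions are bounded, and are upper and lower semicontinuous, respectively. By Lemma \ref{l:compare},
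$$
\phi^+(x+\xi(a_L))\le\phi^-(x)+(w\cdot a_L)_\bz.
$$
Since $\lambda$ is translation-invariant and $w$ is summable,
$$
0\le\int(\phi^+-\phi^-)\,d\lambda\le(w\cdot a_L)_\bz\longrightarrow0\qquad\text{as }L\to\infty.
$$
So $X_0=\{x:\phi^+(\alpha^\n x)=\phi^-(\alpha^\n x)\text{ for all }\n\}$ is a $G_\delta$ of full Haar measure. A point $x$ lies in $X_0$ exactly when it determines $w\cdot v$, and hence $v$, for $v\in\Rec$ with $\xi(v)=x$. Thus $\mathcal C=\xi^{-1}(X_0)\cap\Rec$ is a $G_\delta$, and $\xi\colon\mathcal C\to X_0$ has the Borel inverse $x\mapsto f\cdot(\phi^+(\alpha^\n x))_\n$.

By Theorem \ref{t:main}\,(2), any measure of maximal entropy is carried by $\mathcal C$ and is the image of $\lambda$ under this inverse. This proves uniqueness and the isomorphism. The measure has full support by Theorem \ref{t:limits}, so $\mathcal C$ is dense.

Finally, the shift on $\{x\in\T^{\Zd}:f\cdot x=0\}$ has completely positive entropy for Haar measure whenever $f$ is prime and the entropy is positive \cite[Theorem 6.5]{LSW}. A $\Zd$-action by automorphisms of a compact abelian group with completely positive entropy is Bernoulli \cite{RS}. These results apply here, because $F>1$ almost everywhere and so $\hd>0$.
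\end{proof}

\section{Concluding remarks}

(1) Theorem \ref{t:main}\,(1) and \eqref{eq:quant} give a quantitative form of the main theorem. For every invariant measure $\mu$ on $\Rec$, every $g\in\tilde I$ and every nontrivial character $\chi$ of $X$,
$$
\Bigl|\int\chi\circ\xi_g\,d\mu\Bigr|\le2\sqrt{\hd-h_\mu(\sigma)}.
$$

(2) Theorem \ref{t:main}\,(1) shows that $\xi_g$ has relative entropy zero over every invariant measure. It does not say that the fibres are single points. The argument of Section \ref{s:diss} needs $w$ itself to be summable, and we make no claim about the conjecture of \cite[Section 7]{SV}, which would give uniqueness of the measure of maximal entropy for $\gamma=2d$.

\end{document}
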